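\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\reale}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\title{A short proof of the local strong Birkhoff conjecture\\ for noncircular ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koval proved that a small perturbation of an ellipse which keeps all rational caustics near the boundary is again an ellipse, provided the eccentricity avoids a locally finite set. Huang has recently removed this restriction. We give a short proof that works for every noncircular ellipse. The idea is to let the rotation number be complex. The linearised conditions then prescribe zeros of holomorphic functions, and Jensen's formula and an argument of Hartogs continue the perturbation analytically up to four explicit singular points.
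\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with a $C^2$ boundary of positive curvature. The billiard in $\Omega$, studied by Birkhoff \cite{birk}, is the motion of a point along chords, with optical reflection at $\partial\Omega$. Recording the point of impact and the angle with the boundary turns this motion into a map of a cylinder. In an ellipse the map is integrable: a trajectory that touches a confocal ellipse once touches it after every reflection. The converse is attributed to Birkhoff and appears in print in \cite{pori}.

\begin{conjecture}
Every integrable convex billiard table is an ellipse.
\end{conjecture}

Bialy \cite{bialy} showed that only the disc has its whole phase cylinder foliated by non-contractible invariant curves. Bialy and Mironov \cite{bm22} treated centrally symmetric tables that are foliated from the boundary up to the $4$-periodic curve. The recent preprint \cite{openai} gives a long non-perturbative proof for $C^\infty$ tables with a continuous foliation by caustics near the boundary. Our subject is the local problem in finite smoothness.

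\subsection{Rigidity of nearly elliptic tables integrable near the boundary}

\begin{definition}
A closed convex curve in $\Omega$ is a \emph{caustic} if the billiard reflection maps its tangent lines to its tangent lines. It is an \emph{integrable rational caustic} if all trajectories tangent to it are periodic. For $q_0>2$, the domain is \emph{$q_0$-rationally integrable} if it has such a caustic for every rational rotation number in $(0,1/q_0]$.
\end{definition}

Using the rotation numbers $1/q$ for all $q\ge3$, local rigidity was proved by Avila, De Simoi and Kaloshin \cite{adsk} for small eccentricities, and by Kaloshin and Sorrentino \cite{ks} for all ellipses. The strong version of the problem allows only caustics near the boundary. Huang, Kaloshin and Sorrentino \cite{hks} solved it for small eccentricities and $q_0\le5$. Koval \cite{koval} solved it for every $q_0$, outside a locally finite set $\mathcal Z(q_0)$ of eccentricities. Huang \cite{huang} then proved rigidity of every noncircular ellipse from any open interval of rotation numbers.

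We write $\partial\Omega=\E_0+\mu$ if $\partial\Omega$ is the graph of a function $\mu$ over the ellipse $\E_0$ in elliptic coordinates.

\begin{theorem}\label{main}
Let $\E_0$ be an ellipse of eccentricity $0<e<1$, and let $q_0>2$, $m\ge12$ and $M>0$. There is $\varepsilon=\varepsilon(\E_0,M,q_0)>0$ such that every $q_0$-rationally integrable domain $\Omega$ with
\[
\partial\Omega=\E_0+\mu,\qquad \|\mu\|_{C^m}\le M,\qquad \|\mu\|_{C^1}\le\varepsilon
\]
is an ellipse.
\end{theorem}

\begin{remark}
This is Theorem 1 of \cite{koval} with $\mathcal Z(q_0)=\emptyset$ and with $12$ derivatives in place of $39$. The statement also follows from the more general theorem of \cite{huang}, which needs only $6$ derivatives. Our contribution is the proof. It uses no result of either paper, and the only fact about billiards that we quote is the classical Proposition \ref{cf}.
\end{remark}

\subsection{Outline of the proof}

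Describe an infinitesimal deformation of the ellipse by a function $f$. Let $A_n(\omega)$ be its $n$-th Fourier coefficient in the angle variable of the caustic with rotation number $\omega$. Preservation of the rational caustics means that $A_n(p/n)=0$ whenever $p/n$ is small and nonzero. The difficulty is to show that the only solutions come from deformations through ellipses.

Koval does this by expanding in small $e$, inverting a finite matrix with the help of cyclotomic fields and Heath-Brown's theorem on primitive roots, and applying analytic Fredholm theory in $e$. Huang builds a parametrix, continues $f$ to a possibly multivalued function through a Borel--Volterra equation, locates its singularities by Picard--Fuchs identities, and finally removes the monodromy. We fix $e$ and use that $A_n$ is holomorphic near $\omega=0$. There are three steps.

\begin{enumerate}
\item In the disc $|\omega|\le r$ the function $A_n$ has about $|n|r$ zeros. The change of angle variable, however, is only $O(r^2)$, so it costs only a factor $\exp(C|n|r^2)$. By Jensen's formula $A_n(0)$ is exponentially small. Iterating, we find that $f$ is holomorphic in a strip that reaches the four complex points where the tangent to the ellipse is isotropic.
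\item The same zeros cancel the small divisors of the cohomological equation, so its solution is holomorphic in $\omega$. For non-real $\omega$ the equation itself carries the solution across the edge of the strip. Subharmonicity transfers this gain to $\omega=0$. Only the four points remain as singularities.
\item Near such a point exactly two terms of an orbit sum are singular. Differentiating in $\omega$ shows that the singularity is a pole of lowest possible order. By Liouville's theorem the solutions form a space of dimension five.
\end{enumerate}

The first two steps are what shortens the proof. The device in the third step, differentiating a two-term sum in the caustic parameter, is due to Huang \cite{huang}, where it is the last stage of the classification.

Several other ingredients have earlier sources. Complex singularities of elliptic functions were applied to rational caustics in \cite{prr} and \cite{ks}. Division at rational resonances near the boundary is used, in a nonlinear setting, in \cite{openai}. The wider strip of the cohomological equation at non-real frequencies is noted in \cite{cms}, and the subharmonicity argument is that of Hartogs \cite{hartogs}. The passage from the linear to the nonlinear problem follows the scheme of \cite{adsk} and \cite{ks}. We carry it out by compactness, with the generating function of Bialy and Mironov \cite{bm17}.

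\subsection{Plan of the paper}

Section \ref{s2} sets up coordinates and states the linear result, Theorem \ref{linear}. Section \ref{s3} contains the first two steps and Section \ref{s4} the third. Section \ref{s5} deduces Theorem \ref{main}.

\section{Elliptic functions and the linearised condition}\label{s2}

Every noncircular ellipse is similar to the curve $\E_e$ given by
\[
\gamma(\varphi)=(\sin\varphi,\,-b\cos\varphi),\qquad b=\sqrt{1-e^2}.
\]
Put $D=|\gamma'|^2=1-e^2\sin^2\varphi$. We use the standard notation
\[
F(\varphi,k)=\int_0^\varphi\frac{dt}{\sqrt{1-k^2\sin^2t}},\qquad K(k)=F(\pi/2,k),\qquad K'(k)=K(\sqrt{1-k^2}).
\]
The inverse of $F(\cdot,k)$ is $\am(\cdot,k)$, and $\sn,\cn,\dn$ are the Jacobi functions \cite[Chapter 16]{as}.

\begin{proposition}[\cite{cf}, see also \cite{prr}]\label{cf}
For $0<\lambda<b$ let $k=e/\sqrt{1-\lambda^2}$ and $s=F(\arcsin(\lambda/b),k)$. For every real $u$, the points $\gamma(\am(u+2js,k))$, $j\in\Z$, are consecutive reflection points of a billiard trajectory in $\E_e$. At $\gamma(\varphi)$ this trajectory makes with the boundary the acute angle $\delta$ given by $\sin\delta=\lambda/\sqrt{D}$.
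\end{proposition}

The rotation number is $\omega=s/(2K(k))$. Near $\lambda=0$ it is an odd holomorphic function of $\lambda$ with positive derivative at $0$. From now on we regard $\lambda$, $s$ and $k$ as holomorphic functions of a small complex $\omega$. The first two are odd with simple zeros at $0$, and $k=e+O(\omega^2)$ is even.

The Lazutkin coordinate $x$ and the angle variable $\theta$ are
\[
x=\frac{\pi F(\varphi,e)}{2K(e)},\qquad \theta=\frac{\pi F(\varphi,k)}{2K(k)}.
\]
One reflection sends $\theta$ to $\theta+2\pi\omega$. We write the change of variables as $\theta=\Theta(x,\omega)$ and $x=X(\theta,\omega)$. The function $\Theta-x$ is odd and $\pi$-periodic in $x$, and even in $\omega$. Since $1-k^2\sin^2\varphi=(D-\lambda^2)/(1-\lambda^2)$, we have
\begin{equation}\label{jac}
\partial_x\Theta=\frac{K(e)\sqrt{1-\lambda^2}}{K(k)}\left(1-\frac{\lambda^2}{D}\right)^{-1/2},\qquad D=\dn^2\!\left(\frac{2K(e)}{\pi}x,\,e\right).
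\end{equation}
Let
\[
S_t=\{|\imag x|<t\},\qquad \rho=\frac{\pi K'(e)}{2K(e)},\qquad P=\frac\pi2\pm i\rho+\pi\Z .
\]
The function $1/D$ is holomorphic near $\overline S_\rho\setminus P$ and has double poles on $P$. Modulo $2\pi$, the set $P$ consists of the four points mentioned in the outline.

\begin{lemma}\label{change}
{\rm(a)} There are $c_0,C_0>0$ such that, for $0<d\le\rho$, the function $\Theta$ is holomorphic near the set $\{x\in\overline S_{\rho-d},\ |\omega|\le c_0d\}$ and satisfies on it
\[
|\Theta-x|\le C_0|\omega|^2/d,\qquad |\partial_x\Theta-1|\le C_0|\omega|^2/d^2 .
\]
Here $\overline S_0=\R$. The constants are locally uniform in $e$.

{\rm(b)} The function $X$ is holomorphic near $(\overline S_\rho\setminus P)\times\{0\}$, and $X=\theta+O(\omega^2)$ there, locally uniformly.
\end{lemma}

\begin{proof}
In $S_\rho$ we have $|1/D|\le C(\rho-|\imag x|)^{-2}$. If $c_0$ is small, then $|\lambda^2/D|\le1/2$ on the set in (a), and \eqref{jac} gives
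\[
|\partial_x\Theta-1|\le C|\omega|^2(\rho-|\imag x|)^{-2}.
\]
Integrate from $0$, first along the real axis for at most one period and then vertically. This proves (a). By \eqref{jac}, $\Theta$ is also holomorphic near $(\overline S_\rho\setminus P)\times\{0\}$ and equals $x+O(\omega^2)$ there. Part (b) follows from the inverse function theorem.
\end{proof}

For $f\in L^2(\R/2\pi\Z)$ and $n\in\Z$ define
\begin{equation}\label{An}
A_n(\omega)=A_n(f,\omega)=\frac1{2\pi}\int_0^{2\pi}f(x)\exp\bigl(-in\Theta(x,\omega)\bigr)\,\partial_x\Theta(x,\omega)\,dx .
\end{equation}
These functions are even and holomorphic in a disc that does not depend on $n$. For real $\omega$ they are the Fourier coefficients of $f(X(\cdot,\omega))$. In particular $A_n(0)=\hat f(n)$. The linearised condition for keeping the caustics near the boundary is that, for some small $\omega_*>0$,
\begin{equation}\label{cond}
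A_n(p/n)=0\quad\text{for all nonzero integers $p,n$ with }|p/n|\le\omega_* .
\end{equation}
The fraction $p/n$ need not be reduced.

\begin{theorem}\label{linear}
If $f\in L^2(\R/2\pi\Z)$ satisfies \eqref{cond}, then $f$ belongs to
\[
T_e=\frac1D\operatorname{span}\{\sin\varphi,\ \cos\varphi,\ \sin^2\varphi,\ \sin\varphi\cos\varphi,\ \cos^2\varphi\}.
\]
\end{theorem}

In the next two sections $f$ is a fixed solution of \eqref{cond}. The symmetries $x\mapsto-x$ and $x\mapsto x+\pi$ preserve \eqref{cond}. It is therefore enough to study one edge of $S_\rho$ and one point of $P$.

\section{Complex rotation numbers}\label{s3}

\subsection{Continuation to the strip}

Let $0<d\le\rho$. Suppose that $d=\rho$, or that $f$ is holomorphic near $\overline S_{\rho-d}$. Move the contour in \eqref{An} to the line $\imag x=-(\rho-d)\operatorname{sgn}n$. Lemma \ref{change} gives
\begin{equation}\label{basic}
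|A_n(\omega)|\le C_{f,d}\exp\Bigl(-|n|\bigl(\rho-d-C_0|\omega|^2/d\bigr)\Bigr),\qquad |\omega|\le c_0d .
\end{equation}

\begin{lemma}\label{strip}
The function $f$ extends holomorphically to $S_\rho$.
\end{lemma}

\begin{proof}
Let $d$ be as above. Put $r=\kappa d$, where $\kappa=\min\{1,\ c_0,\ \omega_*/\rho,\ 1/(12C_0)\}$. By \eqref{cond}, $A_n$ has at least $\lfloor|n|r/2\rfloor$ zeros in the disc $|\omega|\le r/2$. Jensen's formula and \eqref{basic} give
\[
|\hat f(n)|\le2^{-\lfloor|n|r/2\rfloor}\max_{|\omega|=r}|A_n|
\le 2C_{f,d}\exp\Bigl(-|n|\bigl(\rho-d+\tfrac13\kappa d-C_0\kappa^2d\bigr)\Bigr).
\]
Since $C_0\kappa\le1/12$, the function $f$ is holomorphic in the strip of half-width $\rho-d+\kappa d/4$. So we may replace $d$ by $(1-\kappa/5)d$. Start from $d=\rho$ and repeat.
\end{proof}

\subsection{The cohomological equation}

Consider the series
\[
G(\theta,\omega)=\sum_{n\ne0}\frac{\omega A_n(\omega)}{2i\sin\pi n\omega}\exp(in\theta).
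\]
By \eqref{cond} each coefficient is holomorphic for $|\omega|<\omega_*$. It is also even in $\omega$.

\begin{lemma}\label{division}
There is $L>0$ such that, for all small $r>0$, the series converges normally on the set $\{\theta\in\overline S_{\rho-Lr},\ |\omega|\le2r\}$.
\end{lemma}

\begin{proof}
Take $d=3r/c_0$ in \eqref{basic}. We get $|A_n(\omega)|\le C_r\exp(-|n|(\rho-C_1r))$ for $|\omega|\le3r$, with $C_1$ independent of $r$. For $|n|\ge1/r$ there is a radius in $[2r,3r]$ of the form $(j+\frac12)/|n|$, $j\in\Z$. On the circle of this radius $|\sin\pi n\omega|$ is bounded below by an absolute constant. By the maximum principle, the $n$-th coefficient of $G$ is at most $C_r'\exp(-|n|(\rho-C_1r))$ for $|\omega|\le2r$. Take $L=C_1+1$.
\end{proof}

Thus $G$ is holomorphic near $S_\rho\times\{0\}$. Comparing Fourier coefficients, we obtain
\begin{equation}\label{deriv}
f=A_0(0)+2\pi\,\partial_\theta G(\cdot,0)
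\end{equation}
and
\begin{equation}\label{cohom}
G(\theta+\pi\omega,\omega)-G(\theta-\pi\omega,\omega)=\omega\bigl[f(X(\theta,\omega))-A_0(\omega)\bigr].
\end{equation}
The last identity holds for real $\theta$ and small real $\omega$, and it persists under analytic continuation.

\subsection{Continuation across the edge of the strip}

\begin{lemma}\label{edge}
The function $G$ extends holomorphically to a neighbourhood of $(\overline S_\rho\setminus P)\times\{0\}$. Hence, by \eqref{deriv}, $f$ extends to a neighbourhood of $\overline S_\rho\setminus P$.
\end{lemma}

\begin{proof}
Let $\imag\theta_0=\rho$ and $\theta_0\notin P$. For small $r>0$ put $\theta_1=\theta_0-2iLr$, and define on the circle $|\omega|=r$
\[
R(\omega)=\begin{cases}2Lr+|\imag\omega|,&|\imag\omega|\ge\tau r,\\ Lr,&|\imag\omega|<\tau r.\end{cases}
\]
At $\omega=r\exp(it)$, the quantity $\log(R/2Lr)$ equals $\log(1+|\sin t|/2L)$ in the first case and $-\log2$ in the second. Fix $\tau>0$, depending only on $L$, so small that its mean over the circle is positive.

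We claim that, for small $r$, the function $G(\cdot,\omega)$ extends holomorphically to the disc $|\theta-\theta_1|<R(\omega)$, with a bound independent of $\omega$. If $|\imag\omega|<\tau r$, this is Lemma \ref{division}. Otherwise we may assume $\imag\omega\ge\tau r$, because $G$ is even in $\omega$. Fix an integer $N$ with $(2\pi N-1)\tau\ge L$. Summing \eqref{cohom} gives
\begin{equation}\label{push}
G(\theta,\omega)=G(\theta-2\pi N\omega,\omega)+\omega\sum_{j=0}^{N-1}\Bigl[f\bigl(X(\theta-(2j+1)\pi\omega,\omega)\bigr)-A_0(\omega)\Bigr].
\end{equation}
This holds near $\theta_1$, by continuation along the vertical segment from the real axis.

In the disc we have $\imag\theta\le\rho+\imag\omega$. So $\theta-2\pi N\omega$ lies in $\overline S_{\rho-Lr}$, where Lemma \ref{division} applies. The points $\theta-(2j+1)\pi\omega$ are within $O(r)$ of $\theta_0$, and their imaginary parts are at most $\rho-(\pi-1)\tau r$. By Lemma \ref{change}(b), $X$ moves them by only $O(r^2)$. For small $r$ their images therefore stay in a compact subset of $S_\rho$. Hence the right side of \eqref{push} is holomorphic and bounded in the disc, which proves the claim.

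Fix such an $r$ and expand $G=\sum_{l\ge0}g_l(\omega)(\theta-\theta_1)^l$. The functions $g_l$ are holomorphic for $|\omega|<2r$. By the claim and Cauchy's estimates, $|g_l|\le CR^{-l}$ on the circle $|\omega|=r$. Let $U$ be the Poisson integral of $\log R$. Since $\log|g_l|$ is subharmonic,
\[
|g_l(\omega)|\le C\exp(-lU(\omega)),\qquad|\omega|<r.
\]
By the choice of $\tau$ we have $U(0)>\log(2Lr)=\log|\theta_0-\theta_1|$. As $U$ is continuous at $0$, the power series converges normally in a bidisc centred at $(\theta_1,0)$ that contains $(\theta_0,0)$.
\end{proof}

\section{The four singular points}\label{s4}

\begin{lemma}\label{pole}
Near each $x_*\in P$ the function $f$ is meromorphic and even in $x-x_*$, and its pole has order at most two.
\end{lemma}

\begin{proof}
Let $x_*=\pi/2+i\rho$. We work in the variable $z=\sin\varphi$, and write $K,K'$ for $K(k),K'(k)$.

\smallskip\noindent\emph{The variable $z$.}
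For $0<k<1$, the function $\sn(\cdot,k)$ maps the rectangle $0<\reale u<2K$, $0<\imag u<K'$ conformally onto
\[
\Pi_k=\{\reale z>0\}\setminus\bigl([0,1]\cup[1/k,\infty)\bigr).
\]
Near the top side of the rectangle it is given by
\[
Z(v,\omega):=\sn(K+iK'+v,k)=\frac{\dn(v,k)}{k\cn(v,k)} .
\]
This function is even in $v$, with $\partial_v^2Z>0$ at $v=0$ and $\partial_vZ>0$ for $0<v<K$. From $\sn(s,k)=\lambda/b$ we get $\dn^2(s,k)/\cn^2(s,k)=1/(1-\lambda^2)$, that is,
\begin{equation}\label{hit}
Z(\pm s,\omega)=1/e .
\end{equation}
So the two points of the top side at which $z=1/e$ are exactly one reflection apart.

Define $\Phi$ on $\Pi_e$ by $f(x)=\Phi(\sn(2K(e)x/\pi,e))$ for $0<\reale x<\pi$, $0<\imag x<\rho$. By Lemma \ref{edge}, $\Phi$ continues holomorphically across $(1/e,\infty)$ from either side. Since $Z(v,0)-1/e$ is even and has a double zero at $v=0$, it is enough to show that $\Phi$ is meromorphic at $1/e$, with at most a simple pole.

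For real $\omega$ we have $k\ge e$, so $\Pi_k\subset\Pi_e$. Hence $f(X(\theta,\omega))$ continues from the real axis to the whole rectangle $0<\reale\theta<\pi$, $0<\imag\theta<\pi K'/2K$, where it equals $\Phi(\sn(2K\theta/\pi,k))$.

\smallskip\noindent\emph{A sum of two terms.}
Let $N$ be a large integer and $\omega_1=1/(8N)$. Put $\theta=\pi(K+iK'+v)/(2K)$. Sum \eqref{cohom} over $2N$ consecutive steps, and continue the result vertically from $\theta=\pi/2$. For real $\omega$ near $\omega_1$ and small $v$ with $\imag v<0$, we get
\begin{equation}\label{sum}
\sum_{j=-N}^{N-1}\Phi\bigl(Z(v+(2j+1)s,\omega)\bigr)=\frac{G(\theta+2\pi N\omega,\omega)-G(\theta-2\pi N\omega,\omega)}{\omega}+2NA_0(\omega).
\end{equation}
At $(v,\omega)=(0,\omega_1)$, the points $\theta\pm2\pi N\omega$ tend to $x_*\pm\pi/4$ as $N\to\infty$. By Lemma \ref{edge}, for large $N$ the continuation is legitimate and the right side of \eqref{sum} is holomorphic near $(0,\omega_1)$.

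For $j\ne0,-1$ and $\omega=\omega_1$ we have $s<|(2j+1)s|<K/2$. By \eqref{hit}, the point $Z((2j+1)s,\omega_1)$ then lies in $(1/e,\infty)$, and it is approached from one side. So these terms also extend holomorphically near $(0,\omega_1)$. What remains is
\begin{equation}\label{pair}
\Phi(z_+)+\Phi(z_-)=H(v,\omega),\qquad z_\pm=Z(s\pm v,\omega)=\frac1e\pm\alpha(\omega)v+\beta(\omega)v^2+O(v^3),
\end{equation}
where $H$ is holomorphic near $(0,\omega_1)$.

\smallskip\noindent\emph{Differentiation.}
The Jacobian of $(z_+,z_-)$ is
\[
J=\partial_vz_+\,\partial_\omega z_--\partial_\omega z_+\,\partial_vz_-=(2\alpha\beta'-4\alpha'\beta)\,v^2+O(v^3).
\]
We have $\alpha(0)=0$, $\alpha'(0)>0$ and $\beta(0)>0$. So, for large $N$, at $\omega=\omega_1$ we have $\alpha>0$, and $J$ has a zero of order exactly two at $v=0$. Differentiate \eqref{pair} in $v$ and in $\omega$, and eliminate $\Phi'(z_-)$:
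\[
J\,\Phi'(z_+)=\partial_vH\,\partial_\omega z_--\partial_\omega H\,\partial_vz_- .
\]
The right side is holomorphic at $v=0$, and $v\mapsto z_+$ is a local coordinate. Thus $(z-1/e)^2\Phi'(z)$ agrees on a lower half-disc around $1/e$ with a function holomorphic at $1/e$. By the identity theorem they agree on a whole slit disc. So $\Phi'$ is meromorphic at $1/e$, with a pole of order at most two.

Let $B$ be its residue. Then $\partial_vH=\Phi'(z_+)\partial_vz_++\Phi'(z_-)\partial_vz_-$ has residue $2B$ at $v=0$. Since $H$ is holomorphic, $B=0$. Hence $\Phi$ is meromorphic with at most a simple pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $W$ be the space of $2\pi$-periodic functions that are holomorphic near $\overline S_\rho\setminus P$ and behave on $P$ as in Lemma \ref{pole}. We have shown that $f\in W$.

An element of $W$ without poles extends, by repeated reflection in the points $\pi/2\pm i\rho$, to a bounded entire function. So it is constant. Evenness leaves one polar coefficient at each of the four points of $P$ modulo $2\pi$. Hence $\dim W\le5$.

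On the other hand, $T_e\subset W$. Indeed, $\sn$ and $\cn$ are even about each zero of $\dn$, and the three functions have the same simple poles. Since $\dim T_e=5$, we get $W=T_e$.
\end{proof}

\section{Proof of the main result}\label{s5}

\subsection{The quadratic error}

Let $\nu(\psi)=(\cos\psi,\sin\psi)$, and let $h(\psi)=\max_{y\in\overline\Omega}\langle y,\nu(\psi)\rangle$ be the support function of $\Omega$. The boundary point with outer normal $\nu(\psi)$ is $\Gamma(\psi)=h\nu+h'\nu'$. We have $\Gamma'=w\nu'$, where $w=h+h''$ is the radius of curvature. For $\E_e$, the normal and the support function at $\gamma(\varphi)$ are
\begin{equation}\label{supp}
\nu=\frac{(b\sin\varphi,\,-\cos\varphi)}{\sqrt D},\qquad h_e=\frac b{\sqrt D}.
\end{equation}
So Proposition \ref{cf} gives $\sin\delta=\lambda h_e/b$. The parameters $\psi$, $\varphi$ and $x$ on $\E_e$ are related by diffeomorphisms that depend smoothly on $e$.

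\begin{lemma}\label{error}
There are $\omega_*,c,C>0$, locally uniform in $e$, with the following property. Let $\Omega$ have support function $h=h_e+g$, and put $\eta=\|g\|_{C^2}$. Suppose that $\Omega$ has an integrable rational caustic whose rotation number, in lowest terms, is $p/q\le\omega_*$, and that $q\eta\le c$. Then $f=h_eg$, regarded as a function of $x$, satisfies
\[
|A_n(f,p/q)|\le Cq^5\eta^2\qquad\text{for all nonzero multiples $n$ of $q$.}
\]
\end{lemma}

\begin{proof}
\emph{The two billiard maps are close.}
Use the coordinates $(\psi,\delta)$ on both phase cylinders, where $\delta\in(0,\pi)$ is the angle with the positive tangent. The outgoing chord is orthogonal to $\nu(\chi)$, where $\chi=\psi+\delta$. The next point $(\psi^+,\delta^+)$ is determined by $\psi^+=\chi+\delta^+$ and $\langle\Gamma(\psi^+)-\Gamma(\psi),\nu(\chi)\rangle=0$. The second equation reads
\[
\int_0^{\delta^+}w(\chi+t)\sin t\,dt=\int_0^{\delta}w(\chi-t)\sin t\,dt .
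\]
Let $\delta$ be small. Since $w$ lies between two positive constants, $\delta^+$ is comparable to $\delta$. So is the derivative of the left side in $\delta^+$. Passing from $\Omega$ to $\E_e$ changes $w$ by $O(\eta)$, and hence both sides by $O(\eta\delta^2)$. It therefore changes $(\psi^+,\delta^+)$ by $O(\eta)$.

The variables $(\theta,\omega)$ of $\E_e$, with $\lambda=b\sin\delta/h_e(\psi)$, are smooth coordinates on a closed strip $0\le\delta\le\delta_*$. In them the billiard map of $\Omega$ is
\begin{equation}\label{map}
(\theta,\omega)\mapsto\bigl(\theta+2\pi\omega+O(\eta),\ \omega+O(\eta)\bigr).
\end{equation}

\smallskip\noindent\emph{The periodic orbits are close.}
Let $(\psi_j,\delta_j)$ be an orbit tangent to the caustic. Then $\psi_{j+q}=\psi_j+2\pi p$, so $\delta_1+\dots+\delta_q=\pi p$, and some $\delta_j$ is at most $\pi\omega_*$. If $\omega_*$ and $c$ are small, \eqref{map} shows that the whole orbit stays in the strip. It also shows that the coordinates $\omega_j$ differ from each other by $O(q\eta)$. Together with $\theta_q=\theta_0+2\pi p$, this gives
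\[
\omega_j=p/q+O(q\eta),\qquad\theta_j=\theta_0+2\pi jp/q+O(q^2\eta),\qquad 0\le j\le q.
\]
So the orbit is within $O(q^2\eta)$ of the periodic orbit $(\bar\psi_j,\bar\delta_j)$ of $\E_e$ with coordinates $(\theta_0+2\pi jp/q,\ p/q)$. The invariant curve of the caustic is non-contractible, so $\theta_0$ takes all values along it.

\smallskip\noindent\emph{Comparison of the actions.}
On sequences with $\chi_{j+q}=\chi_j+2\pi p$ consider the function
\[
\mathcal L_h(\chi)=\sum_{j=1}^q2\,h\Bigl(\frac{\chi_j+\chi_{j-1}}2\Bigr)\sin\frac{\chi_j-\chi_{j-1}}2,
\]
which is linear in $h$. For our orbit put $\chi_j=\psi_j+\delta_j$, so that $\chi_{j-1}=\psi_j-\delta_j$. Define $\bar\chi_j$ in the same way. Then
\[
\partial_{\chi_j}\mathcal L_h=\langle\Gamma(\psi_j)-\Gamma(\psi_{j+1}),\nu(\chi_j)\rangle=0 .
\]
The tangent lines of a convex caustic form a Lipschitz curve, because its support function is Lipschitz. Along this curve of critical points $\mathcal L_h(\chi)$ is constant. For the same reason $\mathcal L_{h_e}(\bar\chi)$ does not depend on $\theta_0$.

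Each term of $\mathcal L_h$ has bounded second derivatives. Taylor's formula at the critical point $\chi$ gives
\[
\mathcal L_{h_e}(\bar\chi)+\mathcal L_g(\bar\chi)=\mathcal L_h(\bar\chi)=\mathcal L_h(\chi)+O(q^5\eta^2).
\]
Moreover,
\[
\mathcal L_g(\bar\chi)=\sum_{j=1}^q2g(\bar\psi_j)\sin\bar\delta_j=\frac{2\lambda}b\sum_{j=1}^qf\bigl(X(\theta_0+2\pi jp/q,\ p/q)\bigr).
\]
Since $\lambda$ is comparable to $p/q$, the product $q\lambda$ is bounded below. Therefore
\[
\frac1q\sum_{j=1}^qf\bigl(X(\theta_0+2\pi jp/q,\ p/q)\bigr)=\mathrm{const}+O(q^5\eta^2),
\]
uniformly in $\theta_0$. Multiply by $\exp(-in\theta_0)$ and integrate over $\theta_0$.
\end{proof}

\subsection{The compactness argument}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem fails. Then there are $q_0$-rationally integrable domains $\Omega_i$, none of them an ellipse, with $\|\mu_i\|_{C^{12}}\le M$ and $\|\mu_i\|_{C^1}\to0$. By interpolation $\mu_i\to0$ in $C^2$, so the curvatures lie between two positive constants. Hence the parametrisations $\Gamma_i$ are bounded in $C^{11}$. Since $h_i'=\langle\Gamma_i,\nu'\rangle$, the support functions $h_i$ are bounded in $C^{12}$. They converge uniformly to the support function of $\E_0$. We decrease $\omega_*$ so that $\omega_*\le1/q_0$.

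\smallskip\noindent\emph{Normalisation.}
Ellipses have support functions $\langle y,\nu\rangle+\sqrt{\langle\Sigma\nu,\nu\rangle}$, with $y\in\R^2$ and $\Sigma$ symmetric and positive definite. In a fixed compact neighbourhood of $\E_0$ in this family, choose the ellipse whose support function is closest to $h_i$ in $L^2(d\psi)$. These ellipses tend to $\E_0$, so for large $i$ the minimum is interior. Applying a bounded sequence of similarities, we may assume that they are $\E_{e_i}$, with $e_i\to e$.

Put $g_i=h_i-h_{e_i}\ne0$, and regard $f_i=h_{e_i}g_i$ as a function of the Lazutkin coordinate of $\E_{e_i}$. By minimality, $g_i$ is orthogonal in $L^2(d\psi)$ to all variations
\[
\langle\dot y,\nu\rangle+\langle\dot\Sigma\nu,\nu\rangle/(2h_{e_i}).
\]
By \eqref{supp}, these variations multiplied by $h_{e_i}$ span $T_{e_i}$. Thus
\begin{equation}\label{orth}
f_i\perp T_{e_i}\quad\text{with respect to the measure }d\psi/h_{e_i}^2 .
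\end{equation}
Let $\sigma_i=\|f_i\|_{L^2}$, so that $0<\sigma_i\to0$. The functions $f_i$ are bounded in $H^{12}$. Interpolation gives
\[
\eta_i=\|g_i\|_{C^2}\le C\|f_i\|_{H^3}\le C\sigma_i^{3/4}.
\]

\smallskip\noindent\emph{Convergence of $f_i/\sigma_i$.}
By Lemma \ref{change}(a) with $d=\rho$, for large $|n|$ and $\omega=1/|n|$ the kernel in \eqref{An} differs from $\exp(-inx)$ by $O(1/|n|)$. Let $Q_i=\sigma_i^{-2/23}$, so that $Q_i\eta_i\to0$. For all large $N$ and $i$, Lemma \ref{error} applies to the rotation numbers $1/|n|$ with $N<|n|\le Q_i$. For these $n$ we get
\[
|\hat f_i(n)|\le C\sigma_i/|n|+C|n|^5\sigma_i^{3/2}.
\]
For $|n|>Q_i$ we use the bound in $H^{12}$. Altogether,
\[
\sum_{|n|>N}|\hat f_i(n)|^2\le C\bigl(\sigma_i^2/N+Q_i^{11}\sigma_i^3+Q_i^{-24}\bigr)\le C\sigma_i^2\bigl(1/N+\sigma_i^{1/23}\bigr).
\]
Hence a subsequence of $f_i/\sigma_i$ converges in $L^2$ to a function $f$ of norm one.

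\smallskip\noindent\emph{Conclusion.}
Fix nonzero integers $p,n$ with $|p/n|\le\omega_*$. The reduced denominator of $p/n$ divides $n$, and $A_n$ is even in $\omega$. So Lemma \ref{error} gives
\[
A_n(f_i/\sigma_i,\,p/n)=O(\sigma_i^{1/2})\to0,
\]
where $A_n$ is computed for the eccentricity $e_i$. The kernel in \eqref{An} depends continuously on the eccentricity, so $f$ satisfies \eqref{cond}. By Theorem \ref{linear}, $f\in T_e$. But the limit of \eqref{orth} says that $f$ is orthogonal to $T_e$. So $f=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} M. Abramowitz and I. A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, Dover, New York, 1965.

\bibitem{adsk} A. Avila, J. De Simoi and V. Kaloshin, An integrable deformation of an ellipse of small eccentricity is an ellipse, \emph{Ann. of Math.} 184 (2016), 527--558.

\bibitem{bialy} M. Bialy, Convex billiards and a theorem by E. Hopf, \emph{Math. Z.} 214 (1993), 147--154.

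\bibitem{bm17} M. Bialy and A. E. Mironov, Angular billiard and algebraic Birkhoff conjecture, \emph{Adv. Math.} 313 (2017), 102--126.

\bibitem{bm22} M. Bialy and A. E. Mironov, The Birkhoff--Poritsky conjecture for centrally-symmetric billiard tables, \emph{Ann. of Math.} 196 (2022), 389--413.

\bibitem{birk} G. D. Birkhoff, On the periodic motions of dynamical systems, \emph{Acta Math.} 50 (1927), 359--379.

\bibitem{cms} C. Carminati, S. Marmi and D. Sauzin, There is only one KAM curve, arXiv:1104.2979.

\bibitem{cf} S.-J. Chang and R. Friedberg, Elliptical billiards and Poncelet's theorem, \emph{J. Math. Phys.} 29 (1988), 1537--1550.

\bibitem{hartogs} F. Hartogs, Zur Theorie der analytischen Funktionen mehrerer unabh\"angiger Ver\"anderlichen, \emph{Math. Ann.} 62 (1906), 1--88.

\bibitem{huang} G. Huang, Interior caustics and rigidity near noncircular ellipses, arXiv:2610.24848.

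\bibitem{hks} G. Huang, V. Kaloshin and A. Sorrentino, Nearly circular domains which are integrable close to the boundary are ellipses, \emph{Geom. Funct. Anal.} 28 (2018), 334--392.

\bibitem{ks} V. Kaloshin and A. Sorrentino, On the local Birkhoff conjecture for convex billiards, \emph{Ann. of Math.} 188 (2018), 315--380.

\bibitem{koval} I. Koval, Local strong Birkhoff conjecture and local spectral rigidity of almost every ellipse, arXiv:2111.12171. Published in \emph{Invent. Math.} with ``uniqueness'' in place of ``rigidity'' in the title.

\bibitem{openai} OpenAI, Rigidity of smooth billiards with a continuous caustic collar, preprint dated 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{prr} S. Pinto-de-Carvalho and R. Ram\'irez-Ros, Nonpersistence of resonant caustics in perturbed elliptic billiards, \emph{Ergodic Theory Dynam. Systems} 33 (2013); arXiv:1108.5582.

\bibitem{pori} H. Poritsky, The billiard ball problem on a table with a convex boundary---an illustrative dynamical problem, \emph{Ann. of Math.} 51 (1950), 446--470.

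\end{thebibliography}

\end{document}
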